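\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Toda systems on the half-plane]{Solvability and failure of mass quantization for Toda systems on the half-plane with nonlinear Neumann conditions}
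\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-mass solutions of Toda systems on the half-plane under the conformally invariant nonlinear Neumann condition, which has one real constant $b_i$ for each simple root. In rank one, Li and Zhu showed that solutions exist for every constant and that they all have the same mass. We show that both conclusions fail in higher rank. The $SU(3)$ system is solvable exactly when $b_1b_2>0$ or $b_1=b_2=0$, and whenever $b_1b_2>0$ its masses cover an arc of an ellipse. For every simple Lie algebra of rank at least two and for an open set of constants, the masses cover an open subset of the Pohozaev ellipsoid. In particular, boundary blow-up masses are not quantized. In type $C$ with a constant only at the long simple root, the theorem of Li and Zhu does extend, and the solutions are parametrized by the Siegel space. The main tool is a computation of the boundary values of the $W$-invariants.
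\end{abstract}

\maketitle

\section{Introduction}

Toda systems are the higher rank versions of the Liouville equation. Their finite-mass solutions on the plane are rigid. They were classified in \cite{CL} for the Liouville equation, in \cite{JW,LWY} for type $A$, in \cite{N1} for types $B$ and $C$, and in \cite{LNW} in general. In each case the total masses are determined by the Lie algebra and the singular source. The local masses of blow-up sequences are quantized as well, see \cite{LYZ,N2}, and the a priori estimates on closed surfaces rest on this fact. We ask here what remains true in the presence of a boundary.

Let $A=(a_{ij})$ be the Cartan matrix of a complex simple Lie algebra of rank $n$, and let $b=(b_1,\dots,b_n)\in\R^n$. On the half-plane $\HH=\{z=x+iy\mid y>0\}$, with outer normal derivative $\p_\nu=-\p_y$, we consider
\begin{equation}\label{toda}
\begin{cases}
\Delta U_i+4e^{u_i}=0 &\text{in }\HH,\qquad u_i=\sum_j a_{ij}U_j,\\
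\p_\nu U_i=2b_ie^{u_i/2}&\text{on }\p\HH,\\
\int_\HH e^{u_i}<\infty,\quad \int_{\p\HH}e^{u_i/2}<\infty,&1\le i\le n.
\end{cases}
\end{equation}
Solutions are real and smooth up to the boundary. Choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$. The first two lines of \eqref{toda} are the Euler--Lagrange equations of the formal action
$$
\int_\HH\Big(\frac12\sum_{i,j}d_ia_{ij}\nabla U_i\cdot\nabla U_j-4\sum_id_ie^{u_i}\Big)-4\int_{\p\HH}\sum_id_ib_ie^{u_i/2}.
$$
Boundary terms of this form are the standard ones in Toda field theory \cite{CDRS,BCDR}.

The \emph{mass} of a solution is the vector $m\in\R^n$ with entries
\begin{equation}\label{mass}
m_i=\frac1\pi\Big(2\int_\HH e^{u_i}+b_i\int_{\p\HH}e^{u_i/2}\Big),
\end{equation}
and $\cM(b)$ denotes the set of masses of all solutions. Let $\rho=A^{-1}(1,\dots,1)^t$, which has positive entries. We will see that $\cM(b)$ always lies in the Pohozaev ellipsoid
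\begin{equation}\label{ell}
\cE=\Big\{m\in\R^n\ \Big|\ \sum_{i,j}d_ia_{ij}m_im_j=2\sum_id_im_i\Big\},
\end{equation}
which passes through the point $2\rho$.

In rank one, \eqref{toda} describes metrics of constant curvature whose boundary has constant geodesic curvature. In our normalization, the known result reads as follows.

\begin{theorem}[\cite{LZ}]\label{LZ}
For the Lie algebra $A_1$ and any $b\in\R$, the solutions of \eqref{toda} are
$$
e^{-U}=\sqrt{1+b^2}\;\frac{|z-x_0|^2+\lambda^2}{\lambda}+2by,\qquad x_0\in\R,\ \lambda>0 .
$$
In particular $\cM(b)=\{2\rho\}$.
\end{theorem}

Extensions and other proofs are in \cite{Z,HW,GM,JWZ}. In higher rank, the case $b=0$ reduces to the plane by even reflection, and reflection also gives the local masses at boundary blow-up points for the homogeneous Neumann condition, as in \cite{HJM}. To our knowledge, it was not known whether Theorem \ref{LZ} extends to higher rank with $b\ne0$. Our first theorem decides solvability and quantization for the $SU(3)$ system, for all values of the constants.

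\begin{theorem}\label{thmA}
Consider \eqref{toda} for the Lie algebra $A_2$, so that $\cE$ is the ellipse $m_1^2-m_1m_2+m_2^2=m_1+m_2$ and $2\rho=(2,2)$.

\smallskip
{\rm (i)} If $b=0$, then $\cM(b)=\{(2,2)\}$.

\smallskip
{\rm (ii)} If $b\neq0$ and $b_1b_2\le0$, then there is no solution.

\smallskip
{\rm (iii)} If $b_1b_2>0$, then $\cM(b)$ contains an open arc of $\cE$ around $(2,2)$.
\end{theorem}

Part (i) is the reflection argument together with \cite{JW}, and it is included for comparison. To state the result for a general Lie algebra, we pass to the unit disk $\D$. A conformal map $g$ acts on solutions by $U\mapsto U\circ g+2\rho\log|g'|$. Under $\zeta=(z-i)/(z+i)$, the equations in \eqref{toda} become
\begin{equation}\label{disk}
\Delta U_i+4e^{u_i}=0\ \text{ in }\D,\qquad \p_\nu U_i+2\rho_i=2b_ie^{u_i/2}\ \text{ on }\p\D,
\end{equation}
where a singularity is allowed at $\zeta=1$. A smooth radial solution of \eqref{disk} will be called \emph{round}. It gives a solution of \eqref{toda} of mass $2\rho$. Up to a conformal map, every solution in Theorem \ref{LZ} is round.

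\begin{theorem}\label{thmB}
Consider any simple Lie algebra of rank $n\ge2$, and let $\cB\subset\R^n$ be the set of all $b$ for which a round solution exists. There is a nonempty open set $\cB^\circ\subset\R^n$ contained in $\cB$ such that $\cB\setminus\cB^\circ$ has measure zero, $0$ is in the closure of $\cB^\circ$, and $\cM(b)$ contains a neighborhood of $2\rho$ in $\cE$ for every $b\in\cB^\circ$.
\end{theorem}

Thus the Pohozaev identity is the only constraint on the mass near $2\rho$, even for arbitrarily small constants. In this respect the boundary term makes a Toda system behave like a Liouville system with nonnegative couplings, for which a continuum of masses is familiar \cite{CSW}. Let $B_r^+=\{z\in\HH\mid |z|<r\}$.

\begin{corollary}\label{cor}
Let $b$ be as in Theorem \ref{thmA} {\rm(iii)}, or let $b\in\cB^\circ$. For every $m\in\cE$ close to $2\rho$, there is a sequence $U^k$ of solutions on $B_1^+$, satisfying the boundary condition of \eqref{toda} on $(-1,1)$, with the following properties. The integrals in \eqref{toda} and the oscillations on the half-circle are bounded, $0$ is the only blow-up point, and
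$$
\lim_{r\to0}\lim_{k\to\infty}\frac1\pi\Big(2\int_{B_r^+}e^{u_i^k}+b_i\int_{-r}^re^{u_i^k/2}\Big)=m_i,\qquad 1\le i\le n .
$$
\end{corollary}

The exceptional set in Theorem \ref{thmB} can be larger than $\{0\}$. We number the simple roots of $C_n$ so that $u_n=2U_n-2U_{n-1}$. Let $J$ be the skew-symmetric matrix with entries $J_{jk}=(-1)^j\delta_{j+k,2n-1}$ for $0\le j,k\le 2n-1$, and let
$$
\boldsymbol\nu(z)=\Big(1,z,\frac{z^2}{2!},\dots,\frac{z^{2n-1}}{(2n-1)!}\Big)^t .
$$
In this type $U_1$ determines the other unknowns.

\begin{theorem}\label{thmC}
For the Lie algebra $C_n$ and $b=(0,\dots,0,\beta)$ with $\beta\in\R$, the solutions of \eqref{toda} are exactly
\begin{equation}\label{Cformula}
e^{-U_1}=\sqrt{1+\beta^2}\;\boldsymbol\nu^\dag S\boldsymbol\nu+\beta\,\frac{(2y)^{2n-1}}{(2n-1)!},
\end{equation}
where $S$ is real, symmetric and positive definite with $SJS=J$. The solution space is therefore $Sp(2n,\R)/U(n)$, of dimension $n^2+n$, and $\cM(b)=\{2\rho\}$.
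\end{theorem}

The proofs use the $W$-invariants, which are the holomorphic differential polynomials in the $U_i$. Lin, Wei and Ye \cite{LWY} used them for classification and, after linearization, for nondegeneracy. The quadratic invariant is real on the boundary and can be reflected, as in the complex-analytic treatments of the Liouville equation \cite{HW,GM,JWZ}. The higher invariants are in general not real there. This is the elliptic form of the observation in \cite{CDRS,BCDR} that only special boundary constants preserve the higher conserved charges of affine Toda field theories. We compute the defect for $A_2$ and use it twice. Its sign excludes solutions when $b_1b_2\le0$ and $b\ne0$. Its linearization shows that the round solutions are nondegenerate when $b_1b_2>0$, and nondegeneracy is what allows the mass to move.

Section \ref{infty} treats the behavior at infinity and the Pohozaev identity. In Section \ref{cubic} we compute the invariants of $A_2$ on the boundary and prove Theorem \ref{thmA} (i) and (ii). Section \ref{round} is about round solutions and their nondegeneracy. In Section \ref{deform} we deform them and finish the proofs of Theorems \ref{thmA} and \ref{thmB} and of Corollary \ref{cor}. Section \ref{typeC} proves Theorem \ref{thmC}. The appendix works out the example of $A_2$ with equal constants.

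\begin{remark}
We do not classify the solutions in the cases where quantization fails. In particular we do not determine the whole set $\cM(b)$, nor do we decide whether every $A_2$ solution of mass $(2,2)$ with $b\neq0$ is round up to a conformal map. Except for $A_2$, we do not identify the exceptional set in Theorem \ref{thmB}.
\end{remark}

\section{Behavior at infinity and the quadratic invariant}\label{infty}

In this section the Lie algebra and the constants are arbitrary. The proof of the next lemma adapts the argument of Brezis and Merle \cite{BM}.

\begin{lemma}\label{asym}
If $U$ solves \eqref{toda} and has mass $m$, then for every $k\ge1$
$$
\big|\nabla^k\big(U_i+2m_i\log|z|\big)\big|=o(|z|^{-k})\qquad\text{as }z\to\infty\text{ in }\overline\HH .
$$
\end{lemma}

\begin{proof}
Write $z=e^{t+i\theta}$, and set $V=U+2\rho t$ and $v=AV$. Extend $V$ evenly in $\theta$ to the cylinder $\R\times\R/2\pi\mathbb Z$. Then $-\Delta V_i=\mu_i$, where $\mu_i$ is the sum of $4e^{v_i}dt\,d\theta$ and of the measure $4b_ie^{v_i/2}dt$ on the two lines $\theta=0,\pi$. This is a finite signed measure of total mass $4\pi m_i$. The circular mean $\overline V(t)$ therefore has a bounded derivative, which tends to $2\rho$ at $-\infty$ and to $2\rho-2m$ at $+\infty$.

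Let $G_0=-\frac1{2\pi}\log|1-e^{-|t|+i\theta}|$ and $P=G_0*\mu$. Then $H=V-\overline V-P$ is harmonic and has zero circular means. On unit disks the averages of $|P|$ are bounded, and those of $v_i$ are bounded above by Jensen's inequality. The mean value property gives $(AH)_i\le C(1+|t|)$. As the circular means vanish, the $L^1$ norms of $AH$ on circles grow at most linearly. The Fourier coefficients of $AH$ are combinations of $e^{\pm lt}$ with $l\ge1$, so they vanish. Hence $V=\overline V+P$.

The mean $\overline v_i$ is Lipschitz, and $e^{\overline v_i}$ is integrable by Jensen's inequality. Therefore $\overline v_i\to-\infty$ as $t\to\infty$. Now let $t_0\to\infty$. The total variation of $\mu$ on $\{|t-t_0|\le3\}$ tends to zero, and the rest of $\mu$ makes a bounded contribution to $P$ on $\{|t-t_0|\le2\}$. Since the singularity of $G_0$ is logarithmic, Jensen's inequality shows that for each fixed $q$ the integrals of $e^{q|P|}$ stay bounded, both over $\{|t-t_0|\le2\}$ and over its two segments $\theta=0,\pi$. It follows that the two densities of $\mu$ tend to zero in $L^2$ on these sets. By the Cauchy--Schwarz inequality and the decay of $G_0$, we get $P\to0$ uniformly as $t\to\infty$.

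Thus $\widetilde V=V(t_0+\cdot,\cdot)-\overline V(t_0)$ converges locally uniformly to $(2\rho-2m)t$. On $0\le\theta\le\pi$ it solves
$$
\Delta\widetilde V_i=-4\epsilon_ie^{(A\widetilde V)_i},\qquad \p_\nu\widetilde V_i=2b_i\sqrt{\epsilon_i}\,e^{(A\widetilde V)_i/2},\qquad \epsilon_i=e^{\overline v_i(t_0)}\to0 .
$$
The H\"older and Schauder estimates for the Neumann problem give convergence in every $C^k$ up to the boundary. This is the assertion.
\end{proof}

\begin{proposition}\label{poho}
For every $b$ we have $\cM(b)\subset\cE$.
\end{proposition}

\begin{proof}
Since $U_{i,z\bar z}=-e^{u_i}$, the function
$$
T=\sum_id_i\big(U_{i,z}u_{i,z}-2U_{i,zz}\big)
$$
is holomorphic. The boundary condition gives $U_{i,xy}=\frac12u_{i,x}U_{i,y}$ on $\p\HH$, so that
$$
\im T=\sum_id_i\big(U_{i,xy}-\tfrac12u_{i,x}U_{i,y}\big)=0
$$
there. By Schwarz reflection $T$ is entire, and by Lemma \ref{asym}
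$$
z^2T\longrightarrow\sum_{i,j}d_ia_{ij}m_im_j-2\sum_id_im_i\qquad\text{as }z\to\infty.
$$
Liouville's theorem gives $T=0$, so this limit is zero.
\end{proof}

\section{The invariants of $A_2$ on the boundary}\label{cubic}

In this section $u_1=2U_1-U_2$ and $u_2=2U_2-U_1$. With $P_j=U_{j,z}$, the two invariants are
\begin{align*}
W_2={}&U_{1,zz}+U_{2,zz}-P_1^2+P_1P_2-P_2^2,\\
W_3={}&\tfrac12(U_1-U_2)_{zzz}+P_1P_2(P_1-P_2)-(P_1+\tfrac12P_2)U_{1,zz}+(P_2+\tfrac12P_1)U_{2,zz}.
\end{align*}
Here $W_2=-T/2$ for $d_1=d_2=1$. To check that $W_3$ is holomorphic, note that it changes sign when the indices are exchanged, and that the coefficient of $-e^{u_1}$ in $\p_{\bar z}W_3$ is
\begin{equation}\label{cancel}
\tfrac12(u_{1,zz}+u_{1,z}^2)+P_2u_{1,z}-U_{1,zz}-(P_1+\tfrac12P_2)u_{1,z}+\tfrac12U_{2,zz}=0 .
\end{equation}

On the boundary, a prime denotes $d/dx$, and we put
$$
h_j=e^{u_j/2},\qquad s_j=b_jh_j,\qquad Q_j=h_j^2+s_j^2,\qquad \xi_j=\tfrac12U_j' .
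$$

\begin{lemma}\label{bdry}
If $U$ satisfies the first two lines of \eqref{toda}, then on $\p\HH$
\begin{align}
W_2&=(\xi_1+\xi_2)'-\xi_1^2+\xi_1\xi_2-\xi_2^2+Q_1+Q_2-s_1s_2,\label{W2}\\
\im W_3&=s_1Q_2-s_2Q_1,\label{ImW3}\\
\re W_3&=\tfrac12(\xi_1-\xi_2)''+\big(2Q_1+2Q_2-\tfrac12s_1s_2\big)(\xi_1-\xi_2)+q(\xi),\label{ReW3}
\end{align}
where $q(\xi)=\xi_1\xi_2(\xi_1-\xi_2)-(\xi_1+\frac12\xi_2)\xi_1'+(\xi_2+\frac12\xi_1)\xi_2'$.
\end{lemma}

\begin{proof}
Let $\eta=A\xi$. On the boundary we have $P_j=\xi_j+is_j$, $h_j'=\eta_jh_j$ and $s_j'=\eta_js_j$. Using $\p_z=\p_x-\p_{\bar z}$ and the equations, we get
$$
U_{j,zz}=P_j'+h_j^2,\qquad U_{j,zzz}=P_j''+h_j^2\big(2\eta_j+(AP)_j\big).
$$
The first of these gives \eqref{W2}, since $W_2$ is real on the boundary. Together they give
$$
W_3=\tfrac12(P_1-P_2)''+q(P)+h_1^2(\eta_1-P_2)-h_2^2(\eta_2-P_1).
$$
We expand $\frac12(P_1-P_2)''+q(P)$ in powers of $s$. The linear terms cancel, because the coefficient of $is_1$ is the left side of \eqref{cancel} with $P$ and $\p_z$ replaced by $\xi$ and $d/dx$, and similarly for $is_2$. The quadratic terms are
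$$
s_1^2(\eta_1-\xi_2)-s_2^2(\eta_2-\xi_1)+s_1s_2\big(\tfrac12(\eta_1-\eta_2)-2(\xi_1-\xi_2)\big),
$$
and the cubic term is $-is_1s_2(s_1-s_2)$. Now \eqref{ImW3} and \eqref{ReW3} follow from
$\eta_1-\xi_2=\xi_1-\eta_2=2(\xi_1-\xi_2)$ and $\eta_1-\eta_2=3(\xi_1-\xi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} {\rm(i)} and {\rm(ii)}]
If $b=0$, the even extension of a solution is a finite-mass solution on the plane. By \cite{JW} it satisfies $U_j=-4\log|z|+O(1)$, so $m=(2,2)$. One such solution is $U_1=U_2=\log\big(2/(1+|z|^2)^2\big)$.

For any $b$ and any solution, $W_3=O(|z|^{-3})$ by Lemma \ref{asym}, and so $\int_\R W_3\,dx=0$ by Cauchy's theorem. By \eqref{ImW3}, the imaginary part of this identity is
$$
b_1(1+b_2^2)\int_\R h_1h_2^2\,dx=b_2(1+b_1^2)\int_\R h_1^2h_2\,dx .
$$
The integrals are positive, and they are finite because the proof of Lemma \ref{asym} shows that $h_j=o(|x|^{-1})$. Hence $b_1b_2>0$ or $b=0$.
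\end{proof}

\begin{remark}
By Lemma \ref{asym}, $z^3W_3\to-(m_1-m_2)(m_1-1)(m_2-1)$. Cauchy's theorem for $z^2W_3$ then gives
$$
\lim_{r\to\infty}\int_{-r}^rx^2(s_1Q_2-s_2Q_1)\,dx=\pi(m_1-m_2)(m_1-1)(m_2-1).
$$
The right side vanishes at exactly six points of $\cE$, one for each element of the Weyl group. So the defect \eqref{ImW3} measures the deviation from quantization.
\end{remark}

\section{Round solutions and their nondegeneracy}\label{round}

Let $U$ be a round solution and $r=|\zeta|$. The linearization of \eqref{disk} at $U$ is
\begin{equation}\label{lin}
\Delta\phi_i+4e^{u_i}(A\phi)_i=0\ \text{ in }\D,\qquad \p_\nu\phi_i=b_ie^{u_i/2}(A\phi)_i\ \text{ on }\p\D .
\end{equation}
The conformal vector field $(1-\zeta^2)\p_\zeta$ of the disk produces the solution
\begin{equation}\label{Z}
Z=\re\big((1-\zeta^2)U_\zeta\big)-2\rho\re\zeta,\qquad Z(e^{ix})=-2\rho\cos x,
\end{equation}
and a rotation produces a second one, $Z^*$, with boundary values $-2\rho\sin x$.

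\begin{definition}
A round solution is \emph{nondegenerate} if every smooth solution of \eqref{lin} is a linear combination of $Z$ and $Z^*$.
\end{definition}

\begin{proposition}\label{A2round}
For $A_2$ and every $b$ with $b_1b_2>0$, there is a nondegenerate round solution.
\end{proposition}

\begin{proof}
We first write down the solution. Put $k_j=b_j/\sqrt{1+b_j^2}$ and
$$
N=1-(1-k_1^2)(1-k_2^2),\qquad Q_j=\frac{k_j^2}{N},\qquad s_j=\frac{k_j|k_j|}{\sqrt N},\qquad h_j=\sqrt{Q_j-s_j^2}.
$$
Then $s_j=b_jh_j$. Since $k_j^2<N<1$ and $k_1k_2>0$, we also have
\begin{equation}\label{consts}
0<|s_j|<Q_j<1,\qquad Q_1+Q_2-s_1s_2=1,\qquad s_1Q_2=s_2Q_1 .
\end{equation}
Let $p_\pm=\frac12(Q_1\pm s_1)$ and $p_0=1-Q_1$, which are positive, and let $c=(4p_+p_0p_-)^{-1/3}$. Define
\begin{equation}\label{explicit}
\begin{aligned}
e^{-U_1}&=c\,(p_++p_0r^2+p_-r^4),\\
e^{-U_2}&=c^2(p_+p_0+4p_+p_-r^2+p_0p_-r^4).
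\end{aligned}
\end{equation}
These are $|f|^2$ and $|f\wedge f_\zeta|^2$ for the curve $f=\sqrt c\,(\sqrt{p_+},\sqrt{p_0}\,\zeta,\sqrt{p_-}\,\zeta^2)$, whose Wronskian is $1$. So $U$ solves the system in $\D$. At $r=1$ we find
\begin{gather*}
e^{u_1}=Q_1-s_1^2=h_1^2,\qquad e^{u_2}=\frac{(1-Q_1)(Q_1^2-s_1^2)}{h_1^4}=h_2^2,\\
\p_rU_1+2=2s_1,\qquad \p_rU_2+2=\frac{2(1-Q_1)s_1}{h_1^2}=2s_2,
\end{gather*}
using $1-Q_1=k_2^2(1-k_1^2)/N$ and $h_j^2=k_j^2(1-k_j^2)/N$. Hence $U$ solves \eqref{disk}.

For the nondegeneracy, we use the coordinate $\zeta=e^{iz}$. If $U$ is any smooth solution of \eqref{disk}, then $V(z)=U(e^{iz})-2\rho y$ is $2\pi$-periodic and satisfies the first two lines of \eqref{toda}. Substituting $V_{j,z}=i(1+\zeta U_{j,\zeta})$ gives
\begin{equation}\label{transf}
W_2[V]=1-\zeta^2W_2[U],\qquad W_3[V]=-i\zeta^3W_3[U].
\end{equation}
For the solution \eqref{explicit}, the boundary quantities of $V$ are $\xi=0$ and the constants $h_j,s_j,Q_j$ above.

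Let $\phi$ solve \eqref{lin}, and let $\dot W_2,\dot W_3$ be the derivatives of $W_2[V],W_3[V]$ in the direction $\phi$. The holomorphy of the invariants and Lemma \ref{bdry} were obtained from the equations by differentiation and substitution, so their linearizations hold for $\phi$. By \eqref{transf}, $\dot W_j$ is a holomorphic function of $\zeta$ vanishing to order $j$ at $0$. Since $\dot W_2$ is real on the circle, $\dot W_2=0$.

Let $\chi=\sum_l\chi_le^{ilx}$ be the boundary value of $\frac12(\phi_1-\phi_2)$. The variation of $\xi_1-\xi_2$ is $\chi'$, and that of $\log(h_1/h_2)$ is $3\chi$. From \eqref{ImW3}, \eqref{ReW3} and \eqref{consts},
$$
\dot W_3=\tfrac12\chi'''+C\chi'-3iM\chi,\qquad C=2+\tfrac32s_1s_2,\quad M=s_1Q_2,
$$
on the circle. Here $C<\frac72$ and $0<|M|<1$. Only the frequencies $l\ge3$ occur in $\dot W_3$, so
\begin{equation}\label{modes}
\big(Cl-\tfrac12l^3-3M\big)\chi_l=0\qquad\text{for all }l\le2 .
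\end{equation}
Recall that $\chi_{-l}=\overline{\chi_l}$. If $|l|\le2$, then \eqref{modes} applies to both $l$ and $-l$. The two factors add up to $-6M\neq0$, so $\chi_l=0$. If $l\ge3$, the factor for $-l$ is
$$
l\big(\tfrac12l^2-C\big)-3M>3-3M>0,
$$
so again $\chi_l=0$. Therefore $\phi_1$ and $\phi_2$ have the same boundary value $\psi$.

Now \eqref{W2} and \eqref{consts} give $0=\dot W_2=\psi''+\psi$. After subtracting a combination of $Z$ and $Z^*$, we may assume that $\phi=0$ on $\p\D$. Then $\p_\nu\phi=0$ by \eqref{lin}. Each Fourier mode of $\phi$ solves a linear system of ordinary differential equations in $r$ with zero Cauchy data at $r=1$, so $\phi=0$.
\end{proof}

We turn to a general Lie algebra. For each $p\in\R^n$ there is a unique smooth radial solution $U^p$ of $\Delta U_i+4e^{u_i}=0$ with $U^p(0)=p$. It exists for all $r$, since for $V=U+2\rho\log r$ and a dot denoting $r\p_r$, the energy $\frac12\sum d_ia_{ij}\dot V_i\dot V_j+4\sum d_ie^{(AV)_i}$ is conserved and bounds $\dot V$. It depends analytically on $p$, as one sees from the associated Volterra equation. The boundary condition in \eqref{disk} defines an analytic map $p\mapsto b(p)$, whose image is $\cB$.

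Among these solutions are the spherical caps
\begin{equation}\label{caps}
e^{u_i}=\frac{2\rho_i\varepsilon^2}{(1+\varepsilon^2r^2)^2},\qquad b_i=\sqrt{2\rho_i}\;\frac{1-\varepsilon^2}{2\varepsilon},\qquad\varepsilon>0 .
\end{equation}

\begin{proposition}\label{generic}
The set $\mathcal O$ of all $p$ for which $U^p$ is nondegenerate is open, and its complement has measure zero. The map $p\mapsto b(p)$ is a local diffeomorphism on $\mathcal O$. The cap \eqref{caps} is nondegenerate for all but countably many $\varepsilon$.
\end{proposition}

\begin{proof}
We begin with small caps. Let $K=2\operatorname{diag}(\rho)A$. It is the product of a positive diagonal matrix and a symmetric positive definite matrix, so it is diagonalizable with positive eigenvalues. We have $K\rho=2\rho$, and the entries of $K^{-1}$ are positive. By the Perron--Frobenius theorem, the eigenvalue $2$ is simple. Along an eigenvector of $K$ with eigenvalue $\lambda$, the problem \eqref{lin} for \eqref{caps} is the scalar problem
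\begin{equation}\label{scalar}
\Delta\phi+\frac{4\lambda\varepsilon^2}{(1+\varepsilon^2r^2)^2}\,\phi=0\ \text{ in }\D,\qquad \p_r\phi=\frac\lambda2\,\frac{1-\varepsilon^2}{1+\varepsilon^2}\,\phi\ \text{ on }\p\D .
\end{equation}
In the Fourier mode $l\ge0$, the regular solution is $r^lg(r)$, where $g(0)=1$ and
$$
g_r(r)=-r^{-2l-1}\int_0^r\frac{4\lambda\varepsilon^2\sigma^{2l+1}g(\sigma)}{(1+\varepsilon^2\sigma^2)^2}\,d\sigma .
$$
Hence $g_r(1)/g(1)=-2\lambda\varepsilon^2/(l+1)+O(\varepsilon^4)$, uniformly in $l$. The boundary condition in \eqref{scalar} becomes
$$
l-\frac\lambda2+\lambda\varepsilon^2\,\frac{l-1}{l+1}+O(\varepsilon^4)=0 .
$$
For small $\varepsilon>0$ this forces $l=\lambda/2$ and then $l=1$. The case $l=1$, $\lambda=2$ gives $Z$ and $Z^*$. Thus small caps are nondegenerate.

For general $p$, the regular solutions of the interior equation in the mode $l$ form an $n$-dimensional space, parametrized by the coefficient of $r^l$. The boundary condition on this space is an $n\times n$ matrix $E_l(p)$, analytic in $p$. Nondegeneracy means that $E_l(p)$ is invertible for $l\ne1$, and that the matrix $E_1(p)$, which is always singular, has rank $n-1$. Each of these countably many conditions fails on an analytic subset of $\R^n$ which contains no small cap. Such a subset has measure zero and contains only countably many caps.

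The set $\mathcal O$ is open because the kernel dimension of a continuous family of Fredholm operators is upper semicontinuous. Finally, the differential of $p\mapsto b(p)$ is $E_0(p)$ multiplied by the diagonal matrix with entries $\frac12e^{-u_i/2}$, so it is invertible on $\mathcal O$.
\end{proof}

\section{Deforming the mass}\label{deform}

We now open a small singularity at the boundary point $\zeta=1$, which corresponds to $z=\infty$. The singularity has $n$ parameters, and we will see that they are subject to only one condition.

\begin{proposition}\label{IFT}
If there is a nondegenerate round solution $U^\circ$ for $b$, then $\cM(b)$ contains a neighborhood of $2\rho$ in $\cE$.
\end{proposition}

\begin{proof}
The function $G=\log|1-\zeta|$ is harmonic in $\D$, and $\p_\nu G=\frac12$ on $\p\D\setminus\{1\}$. We look for solutions of \eqref{disk} of the form
$$
U=\Phi+2tG,\qquad t\in\R^n\text{ small}.
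$$
With $\tau=At$, we have $e^{u_i}=|1-\zeta|^{2\tau_i}e^{(A\Phi)_i}$, and the equations are
\begin{equation}\label{Phi}
\Delta\Phi_i+4e^{u_i}=0,\qquad \p_\nu\Phi_i+2\rho_i+t_i=2b_ie^{u_i/2}.
\end{equation}

Let $X$ be the space of functions in $H^1(\D,\R^n)$ that are invariant under $\zeta\mapsto\bar\zeta$. For $\Phi\in X$ and $|\tau_i|<\frac18$, define $\cF(\Phi,t)\in X^*$ by
\begin{multline*}
\cF(\Phi,t)[\psi]=\sum_id_i\int_\D\Big(\nabla\Phi_i\cdot\nabla(A\psi)_i-4e^{u_i}(A\psi)_i\Big)\\
+\sum_id_i\int_{\p\D}\big(2\rho_i+t_i-2b_ie^{u_i/2}\big)(A\psi)_i .
\end{multline*}
By the Moser--Trudinger inequality and its trace version, exponentiation is a smooth map from $H^1(\D)$ to $L^4(\D)$ and to $L^4(\p\D)$. The weights $|1-\zeta|^{2\tau_i}$ and $|1-\zeta|^{\tau_i}$ depend smoothly on $t$ in these two spaces respectively. So $\cF$ is smooth. By symmetry, a zero of $\cF$ is a weak solution of \eqref{Phi}. Its interior and boundary data are in $L^2$, so $\Phi$ is continuous on $\overline\D$ by Green's representation formula. It is smooth away from $\zeta=1$ by elliptic regularity.

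We have $\cF(U^\circ,0)=0$. At this point, $D_\Phi\cF$ is a symmetric Fredholm operator of index zero, whose kernel consists of the invariant solutions of \eqref{lin}. Since $Z$ is invariant and $Z^*$ is odd, the kernel is $\R Z$. The range consists of the functionals that vanish on $Z$.

Next we compute the derivative in $t$. Using \eqref{lin} for $Z$ and the symmetry $\sum_id_it_i(AZ)_i=\sum_id_i\tau_iZ_i$, we get
$$
(D_t\cF\cdot t)[Z]=2\sum_id_i\tau_i\Big(\int_\D G\,\Delta Z_i-\int_{\p\D}G\,\p_\nu Z_i+\frac12\int_{\p\D}Z_i\Big).
$$
Green's formula on $\D$ with a small disk around $1$ removed shows that the expression in parentheses is $\pi Z_i(1)$, which equals $-2\pi\rho_i$ by \eqref{Z}. Therefore
\begin{equation}\label{transverse}
(D_t\cF\cdot t)[Z]=-4\pi\sum_id_i\tau_i\rho_i=-4\pi\sum_id_it_i .
\end{equation}

Write $t=t'+\sigma\rho$ with $\sum_id_it_i'=0$, and let $\Phi-U^\circ$ vary in a closed complement of $Z$. By \eqref{transverse}, the derivative of $\cF$ with respect to $(\Phi,\sigma)$ is an isomorphism. The implicit function theorem gives a solution for every small $t'$, where $\sigma=\sigma(t')$ is smooth and $\sigma(0)=0$.

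We return to the half-plane by $\zeta=(z-i)/(z+i)$. The integrals in \eqref{toda} are conformally invariant and hence finite. Since $|1-\zeta|=2/|z+i|$ and $|d\zeta/dz|=2/|z+i|^2$, the new solution is $-2(2\rho+t)\log|z|+O(1)$ at infinity. By Lemma \ref{asym} its mass is
$$
m=2\rho+t'+\sigma(t')\rho .
$$
This is an embedding of an $(n-1)$-dimensional ball, and its image lies in $\cE$ by Proposition \ref{poho}. The image is therefore a neighborhood of $2\rho$ in $\cE$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thmA} {\rm(iii)} and Theorem \ref{thmB}]
The first follows from Propositions \ref{A2round} and \ref{IFT}. For the second, let $\cB^\circ=b(\mathcal O)$. By Proposition \ref{generic} this set is open and nonempty, and $\cB\setminus\cB^\circ$ lies in the image of a null set under a smooth map. Letting $\varepsilon\to1$ through nondegenerate caps \eqref{caps} shows that $0$ is in its closure. Proposition \ref{IFT} applies to every $b\in\cB^\circ$.
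\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take a solution $U$ of mass $m$, and set $U^k(z)=U(kz)+2\rho\log k$. The assertions about the integrals follow by a change of variables, and the oscillations are bounded by Lemma \ref{asym}. Clearly $u_i^k(0)\to\infty$. For $m$ close to $2\rho$ we have $(Am)_i>1$, so $u^k_i\to-\infty$ locally uniformly away from $0$.
\end{proof}

\section{Type $C$ with a constant at the long root}\label{typeC}

In this section we prove Theorem \ref{thmC}. We regard a solution of type $C_n$ as a solution of type $A_{2n-1}$ by setting $U_{2n-j}=U_j$, and we put $U_0=U_{2n}=0$.

For a Hermitian matrix $H$ of size $2n$, let $R$ be the matrix with entries
$$
R_{jk}=\p_{\bar z}^j\p_z^k(\boldsymbol\nu^\dag H\boldsymbol\nu),\qquad 0\le j,k\le2n-1,
$$
and let $R_{[j]}$ be its leading principal minor of order $j$. If $H$ is positive definite with determinant one, then $e^{-U_j}=R_{[j]}$ defines a solution of type $A_{2n-1}$ on the plane, and $R_{[j]}$ grows like $|z|^{2j(2n-j)}$, see \cite{JW,LWY}. We will use the following result of Nie \cite[Section 5]{N1}: this solution satisfies $U_{2n-j}=U_j$ for all $j$ if and only if $H^tJH=J$.

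The $W$-invariants are the coefficients of the operator
$$
\mathcal L=(\p_z+U_{2n,z}-U_{2n-1,z})\cdots(\p_z+U_{2,z}-U_{1,z})(\p_z+U_{1,z}),
$$
and they are holomorphic (see \cite[Section 2]{N1}).

\begin{lemma}\label{real}
If $b=(0,\dots,0,\beta)$, then the coefficients of $\mathcal L$ are real on $\p\HH$.
\end{lemma}

\begin{proof}
The holomorphic solutions $f$ of $\mathcal Lf=0$ form a space of dimension $2n$, and they are smooth up to the boundary. Put $f_0=f$ and $f_{j+1}=(\p_z+U_{j+1,z}-U_{j,z})f_j$, so that $f_{2n}=0$. By induction, the Toda equations give $\p_{\bar z}f_j=-e^{u_j}f_{j-1}$ for $1\le j\le2n-1$.

On the boundary let $h_j=e^{u_j/2}$, $s_j=\im U_{j,z}$ and $e_j=e^{(U_{j+1}-U_j)/2}f_j$. Then
$$
e_j'=h_{j+1}e_{j+1}-i(s_{j+1}-s_j)e_j-h_je_{j-1},\qquad0\le j\le2n-1,
$$
where $e_{-1}=e_{2n}=0$. Here $h_{2n-j}=h_j$, $s_n=\beta h_n$, and the other $s_j$ are zero. For $0\le j\le n-1$ define
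$$
p_j=e_j,\qquad q_j=(-1)^{n-1-j}e_{2n-1-j}-i\beta e_j .
$$
For $j<n-1$, both sequences satisfy $g_j'=h_{j+1}g_{j+1}-h_jg_{j-1}$. The remaining two equations are
$$
p_{n-1}'=h_nq_{n-1}-h_{n-1}p_{n-2},\qquad q_{n-1}'=-(1+\beta^2)h_np_{n-1}-h_{n-1}q_{n-2}.
$$
This system has real coefficients. The map $f\mapsto(p,q)$ is injective, and hence it is onto the solution space of the system. So the boundary values $f=e^{-U_1/2}p_0$ form a $2n$-dimensional space closed under complex conjugation. They are annihilated by $\mathcal L$ with $\p_z$ replaced by $d/dx$ in its expanded form. A monic differential operator is determined by its kernel, so this operator is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $U$ be a solution. By Lemma \ref{real} the coefficients of $\mathcal L$ extend to entire functions, and by Lemma \ref{asym} all but the leading one tend to zero at infinity. Hence $\mathcal L=\p_z^{2n}$. The real function $e^{-U_1}$ is annihilated by $\mathcal L$, and so also by $\p_{\bar z}^{2n}$. Therefore $e^{-U_1}=\boldsymbol\nu^\dag H\boldsymbol\nu$ for a unique Hermitian $H$. The Jacobi identity for minors,
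$$
R_{[j]}^2\,\p_z\p_{\bar z}\log R_{[j]}=R_{[j-1]}R_{[j+1]},
$$
and the Toda equations give $R_{[j]}=e^{-U_j}$ for $1\le j\le2n$ by induction. So $H$ is positive definite with determinant one. The symmetry $U_{2n-j}=U_j$ extends to the plane by analyticity, and hence $H^tJH=J$. Conversely, every positive definite $H$ with $H^tJH=J$ gives a solution of the first and third lines of \eqref{toda}.

It remains to express the boundary condition in terms of $H$. Let
$$
\omega(x,x')=\boldsymbol\nu(x)^t(\im H)\,\boldsymbol\nu(x').
$$
This is an antisymmetric polynomial of degree at most $2n-1$ in each variable, and on the boundary $\im R_{jk}=\p_x^j\p_{x'}^k\omega|_{x'=x}$. If $\omega=0$, all the $s_j$ vanish. Otherwise
$$
\omega=\frac{(x'-x)^{2l-1}}{(2l-1)!}\,g(x,x'),\qquad g(x,x)\not\equiv0,
$$
for some $1\le l\le n$. Then $R_{jk}$ is real on the boundary for $j+k<2l-1$, and $\im R_{l-1,l}=(-1)^{l-1}g(x,x)$. Now $\p_zR_{[j]}$ is the minor of $R$ with rows $0,\dots,j-1$ and columns $0,\dots,j-2,j$, and $s_j=-\im\p_zR_{[j]}/R_{[j]}$. It follows that
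$$
s_1=\dots=s_{l-1}=0,\qquad s_l=(-1)^lg(x,x)\,\frac{R_{[l-1]}}{R_{[l]}} .
$$
So the first $n-1$ boundary conditions hold exactly when $\omega=0$ or $l=n$. If $l=n$, then $g$ is constant for reasons of degree. Since
$$
\frac{R_{[n-1]}}{R_{[n]}}=e^{u_n/2}\qquad\text{and}\qquad\boldsymbol\nu(x)^tJ\,\boldsymbol\nu(x')=\frac{(x'-x)^{2n-1}}{(2n-1)!},
$$
the boundary condition is equivalent to $\im H=(-1)^n\beta J$.

Write $H=\sqrt{1+\beta^2}\,S+i(-1)^n\beta J$ with $S$ real and symmetric. Since $J^2=-I$, the equation $H^tJH=J$ becomes $SJS=J$. If $H$ is positive definite, so is $S$. Conversely, if $S$ is positive definite and symplectic, then $S^{1/2}$ is symplectic, and
$$
H=S^{1/2}\big(\sqrt{1+\beta^2}\,I+i(-1)^n\beta J\big)S^{1/2}
$$
is positive definite. Finally $\boldsymbol\nu^\dag J\boldsymbol\nu=(2iy)^{2n-1}/(2n-1)!$, which gives \eqref{Cformula}. The growth of $R_{[j]}$ shows that $m_j=j(2n-j)=2\rho_j$.
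\end{proof}

\appendix
\section{The example of $A_2$ with equal constants}

We illustrate Proposition \ref{A2round} when $b_1=b_2=\sqrt2\cot\vartheta$ with $0<\vartheta<\pi$. Put $\kappa=\cos\vartheta$ and assume that $\kappa\ne0$. Then
$$
s_j=\kappa,\qquad Q_j=\frac{1+\kappa^2}2,\qquad p_\pm=\frac{(1\pm\kappa)^2}4,\qquad p_0=\frac{1-\kappa^2}2,
$$
and \eqref{explicit} is the cap \eqref{caps} with $\varepsilon=\tan(\vartheta/2)$. The constants in \eqref{modes} are $C=2+\frac32\kappa^2$ and $M=\frac12\kappa(1+\kappa^2)$. The factor for $l=-3$ is
$$
\tfrac32(1-\kappa)(\kappa^2+4\kappa+5)>0 .
$$

This can be checked without the $W$-invariants. The difference $\phi_1-\phi_2$ solves \eqref{scalar} with $\lambda=6$. In terms of $w=(1-\varepsilon^2r^2)/(1+\varepsilon^2r^2)$, the regular solution of frequency three is $r^3(3w^2+9w+8)$. Applying the boundary operator $\p_r-3\kappa$ at $r=1$ gives
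$$
3(1-\kappa)(3\kappa^2+9\kappa+8)-(1-\kappa^2)(6\kappa+9)=3(1-\kappa)(\kappa^2+4\kappa+5),
$$
which is twice the factor above.

For $\kappa=0$ we have $M=0$, and the factor in \eqref{modes} vanishes for $l=0,\pm2$. The corresponding three solutions of \eqref{lin}, together with $Z$ and $Z^*$, are tangent to the five-dimensional family of solutions with $b=0$. They disappear for every $\kappa\neq0$, which is why arbitrarily small constants destroy the quantization of the mass.

\begin{thebibliography}{BCDR95}

\bibitem[BCDR95]{BCDR} P. Bowcock, E. Corrigan, P. E. Dorey, and R. H. Rietdijk, \emph{Classically integrable boundary conditions for affine Toda field theories}, Nuclear Phys. B \textbf{445} (1995), 469--500.

\bibitem[BM91]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

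\bibitem[CDRS94]{CDRS} E. Corrigan, P. E. Dorey, R. H. Rietdijk, and R. Sasaki, \emph{Affine Toda field theory on a half-line}, Phys. Lett. B \textbf{333} (1994), 83--91.

\bibitem[CL91]{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem[CSW97]{CSW} M. Chipot, I. Shafrir, and G. Wolansky, \emph{On the solutions of Liouville systems}, J. Differential Equations \textbf{140} (1997), 59--105.

\bibitem[GM09]{GM} J. A. G\'alvez and P. Mira, \emph{The Liouville equation in a half-plane}, J. Differential Equations \textbf{246} (2009), 4173--4187.

\bibitem[HJM26]{HJM} Z. Hu, A. Jevnikar, and S.-H. Moon, \emph{On solutions for singular Toda system on surfaces with boundary}, arXiv:2610.36548.

\bibitem[HW06]{HW} F. Hang and X. Wang, \emph{A new approach to some nonlinear geometric equations in dimension two}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 119--135.

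\bibitem[JW02]{JW} J. Jost and G. Wang, \emph{Classification of solutions of a Toda system in $\mathbb R^2$}, Int. Math. Res. Not. (2002), no. 6, 277--290.

\bibitem[JWZ09]{JWZ} J. Jost, G. Wang, and C. Zhou, \emph{Metrics of constant curvature on a Riemann surface with two corners on the boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 437--456.

\bibitem[LNW]{LNW} C.-S. Lin, Z. Nie, and J. Wei, \emph{Classification of solutions to general Toda systems with singular sources}, preprint.

\bibitem[LWY12]{LWY} C.-S. Lin, J. Wei, and D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. \textbf{190} (2012), 169--207.

\bibitem[LYZ20]{LYZ} C.-S. Lin, W. Yang, and X. Zhong, \emph{A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$}, J. Differential Geom. \textbf{114} (2020), 337--391.

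\bibitem[LZ95]{LZ} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem[Nie16]{N1} Z. Nie, \emph{Classification of solutions to Toda systems of types $C$ and $B$ with singular sources}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 53.

\bibitem[Nie26]{N2} Z. Nie, \emph{Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits}, arXiv:2610.38905.

\bibitem[Zha03]{Z} L. Zhang, \emph{Classification of conformal metrics on $\mathbb R^2_+$ with constant Gauss curvature and geodesic curvature on the boundary under various integral finiteness assumptions}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 405--430.

\end{thebibliography}
\end{document}
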